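\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\LR}{\textsf{LRTT}}
\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\MLTT}{\textsf{MLTT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Day}{\mathrm{Day}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\kw{F}}
\newcommand{\RR}{\kw{R}}
\newcommand{\GG}{\kw{G}}
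\newcommand{\UU}{\kw{U}}
\newcommand{\El}{\kw{El}}
\newcommand{\Id}{\kw{Id}}
\newcommand{\Bool}{\kw{Bool}}
\newcommand{\inn}{\kw{in}}
\newcommand{\lock}{\kw{lock}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\pp}{\kw{p}}
\newcommand{\qq}{\kw{q}}
\newcommand{\emp}{\diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\type}{\ \kw{type}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Multimodal Dependent Type Theory with Left Adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct \LR, a dependent type theory in which every operation of a mode theory gives rise both
to a left adjoint type and to a dependent right adjoint. The mode theory may be any 2-category, as
in multimodal type theory (\MTT), or any cartesian 2-multicategory, as in the simply-typed framework
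of Licata, Shulman and Riley. The left adjoints need not preserve any limits, so the theory covers
the shape functor of cohesion, the Kleisli adjunction of an arbitrary monad, and the tensor products
of substructural logic.

We prove that, over every mode theory, each type and term has a unique normal form, and we deduce
canonicity. Conversion and type checking are decidable under a finiteness condition which holds for
all finite 2-categories and for the mode theories of guarded recursion, monads, comonads, and linear
and ordered tensor products. Two impossibility results explain the restrictions in these statements.
A general left adjoint cannot act on all open types compatibly with substitution. Moreover, over a
certain finitely presented and decidable mode theory, every extension of \MTT\ that internalizes the
locks and is sound for presheaf models has undecidable conversion.
\end{abstract}

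\maketitle

\section{Introduction}

Multimodal type theory (\MTT), due to Gratzer, Kavvos, Nuyts and Birkedal \cite{GKNB21}, associates
a dependent type theory to each 2-category of modes and modalities. A modality has two halves: a
\emph{lock}, which acts on contexts, and a modal type, which behaves like a right adjoint to the
lock. Only the second half is available as a type. This excludes the functor of connected components
in cohesion, the left half of the adjunction that generates a monad, and the tensor product of
linear logic. These are left adjoints, and in general they do not preserve finite limits.

For simple types there is no such asymmetry. The framework of Licata, Shulman and Riley (LSR)
\cite{LSR17} provides both adjoints for operations of any arity, and so treats modal and
substructural logics together. Gratzer et al.\ close their paper with two problems
\cite[\S12]{GKNB21}: to prove normalization for \MTT, and to give it left adjoints like those of
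LSR. Gratzer solved the first \cite{Gra26}. For the second, Shulman has treated left adjoints that
preserve finite limits \cite{Shu23}. A dependent version of LSR has been announced \cite{Lic19}, but
we know of no canonicity or normalization theorem at that level of generality.

This paper gives such a type theory, which we call \LR\ (left--right type theory), together with its
metatheory.

\subsection*{Mode theories}
A mode theory for \LR\ has modes, operations of any arity, and cells between operations. Each mode
carries a copy of Martin-L\"of type theory (\MLTT) with a universe, and
\begin{align*}
\text{operation } f &\sim \text{context former } f(\Gamma_1,\dots,\Gamma_k),
  \text{ left adjoint } \FF_f, \text{ right adjoint } \RR_f,\\
\text{cell} &\sim \text{structural rule.}
\end{align*}
For unary $f$ the context former is a lock of \MTT, $\RR_f$ is its modal type, and $\FF_f$ is the
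missing left adjoint. Thus the mode theory of $\flat\dashv\sharp$ now also yields the shape functor,
and that of guarded recursion also yields the `earlier' operator. For the multiplication of a
commutative monoid, $\FF_f$ is a tensor product and $\RR_f$ is a dependent linear function type.

\subsection*{Two obstacles}
The first obstacle is substitution. A left adjoint does not preserve pullbacks, and so it cannot act
on arbitrary open types (Proposition~\ref{prop:nogo}). We therefore distinguish \emph{local
variables}, on which the operations act, from \emph{parameters}, which are visible everywhere. The
arguments of $\FF_f$ may depend on parameters, while its action on families of local types is a
derived construction.

The second obstacle is that the introduction rule of $\FF_f$ concludes in a context of the form
$f(\Gamma_1,\dots,\Gamma_k)$. To use it elsewhere we must \emph{cut} the ambient context into this
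shape. There is usually no best cut, and different cuts can give equal terms. Our normal forms
account for this by taking the arguments of the rule in a Day convolution. To compare two of them we
show that only finitely many well-typed normal forms share a given tree of constructors, and that
these can be listed.

\subsection*{Contributions}
\begin{itemize}
\item We define \LR, and interpret in it both \MTT\ and the rules of LSR
(Sections~\ref{sec:syntax} and~\ref{sec:programming}).
\item We construct a model from any diagram of small categories and functors of the shape prescribed
by the mode theory, with no exactness hypotheses (Section~\ref{sec:models}).
\item Our main result is that \LR\ has unique normal forms and satisfies canonicity over
\emph{every} mode theory (Theorem~\ref{thm:norm} and Corollary~\ref{cor:canon}).
\item We prove that conversion and type checking are decidable over every \emph{finitary} mode
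theory (Theorem~\ref{thm:dec}). In contrast with \MTT, decidability of the mode theory alone is not
enough, and this is not an artefact of our rules (Theorem~\ref{thm:undec}).
\end{itemize}

\section{The Syntax of \LR}\label{sec:syntax}

\subsection{Mode Theories}
We write $\bar x$ for a list $x_1,\dots,x_k$. If $\sigma:\{1,\dots,l\}\to\{1,\dots,k\}$, then
$\bar x\sigma$ is the list $x_{\sigma1},\dots,x_{\sigma l}$.

\begin{defi}
A \emph{mode theory} $\M$ is a small multicategory enriched in categories which is either cartesian
or symmetric. In the second case we call it \emph{linear}. Its objects are \emph{modes} and its
multimorphisms $f:\bar m\to m$ are \emph{operations}. A \emph{cell} $\theta:f\to g$ consists of a
mode-preserving function $\sigma$ from the inputs of $g$ to those of $f$ and a 2-cell
$f(\bar x)\Rightarrow g(\bar x\sigma)$. In a linear mode theory $\sigma$ is a bijection.
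\end{defi}

Operations compose, and we write $f\circ\bar f$ for $f(f_1,\dots,f_k)$. Cells $\theta:f\to g$ and
$\theta':g\to h$ have a composite $\theta'\theta$. Cells can also be substituted into each other:
$\theta:f\to g$ over $\sigma$ and $\theta_i:f_i\to g_i$ give
$\theta*\bar\theta:f\circ\bar f\to g\circ(\bar g\sigma)$. The operation $*$ is associative, unital
and functorial. This way of handling variables goes back to Kelly's clubs \cite{Kel72}.

\begin{defi}
An \emph{$\M$-category} $\CC$ consists of a category $\CC_m$ for each mode, a functor
$f:\prod_i\CC_{m_i}\to\CC_m$ for each operation, and a natural transformation
$\theta:f(\bar\Gamma)\to g(\bar\Gamma\sigma)$, called a \emph{key}, for each cell. Identities and
composites, both of operations and of cells, must be preserved strictly, and the key of
$\theta*\bar\theta$ must be $\theta\circ f(\theta_1,\dots,\theta_k)$.
\end{defi}

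The cartesian mode theories are those of LSR. A mode theory $\NN$ of \MTT\ gives the linear mode
theory $\NN^{\mathrm{coop}}$, all of whose operations are unary. A modality $\mu:n\to m$ becomes the
operation $-.\lock_\mu$ from $m$ to $n$, and a 2-cell $\mu\Rightarrow\nu$ gives a key
$\Gamma.\lock_\nu\to\Gamma.\lock_\mu$. The operads $\kw{Com}$ and $\kw{Ass}$ of commutative monoids
and of monoids are linear mode theories, which describe a symmetric and a non-symmetric tensor
product.

\subsection{The Type Theory at Each Mode}
By a \emph{model of \MLTT} we mean a category with families that has $\Pi$ and $\Sigma$ types with
$\beta$ and $\eta$ laws, booleans and intensional identity types with their dependent eliminators
and $\beta$ laws, and a universe $\UU$. The universe has codes for these four connectives, on which
$\El$ computes strictly. Taking the terms of $\UU$ as the small types, this is the mode-local theory
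of \cite{GKNB21}.

We write $\emp$ for the empty context, $\pp:\Gamma.A\to\Gamma$ for weakening, $\qq$ for the last
variable, and $\gamma^+:\Delta.A[\gamma]\to\Gamma.A$ for the lift of $\gamma:\Delta\to\Gamma$. A type
is \emph{closed} if it is formed in $\emp$, and closed types are silently weakened to any context.
For closed $A$ we put $[A]=\emp.A$, and identify terms of $A$ in $\Gamma$ with substitutions
$\Gamma\to[A]$. We abbreviate $[A_1],\dots,[A_k]$ to $[\bar A]$.

\subsection{Adjoints and Parameters}

\begin{figure}[t]
\emph{Left adjoints}, for $f:\bar m\to m$ and closed types $A_i$ at $m_i$:
\begin{mathpar}
\emp\vdash\FF_f(\bar A)\type
\and
f([\bar A])\vdash\inn:\FF_f(\bar A)
\\
\inferrule{{[\FF_f(\bar A)]}\vdash C\type\\ f([\bar A])\vdash d:C[\inn]}
          {{[\FF_f(\bar A)]}\vdash\kw{case}(d):C}
\and
\kw{case}(d)[\inn]=d
\end{mathpar}
\emph{Right adjoints}, for $f:(\bar m,n)\to m$, closed types $A_i$ at $m_i$, and $\Gamma$ at $n$:
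\begin{mathpar}
\inferrule{f([\bar A],\Gamma)\vdash B\type}{\Gamma\vdash\RR_f(\bar A\mid B)\type}
\and
\inferrule{f([\bar A],\Gamma)\vdash b:B}{\Gamma\vdash\kw{mod}(b):\RR_f(\bar A\mid B)}
\and
\inferrule{\Gamma\vdash t:\RR_f(\bar A\mid B)}{f([\bar A],\Gamma)\vdash\kw{open}(t):B}
\\
\kw{open}(\kw{mod}(b))=b\and\kw{mod}(\kw{open}(t))=t
\\
\RR_f(\bar A\mid B)[\gamma]=\RR_f(\bar A\mid B[f(\id,\gamma)])
\and
\kw{mod}(b)[\gamma]=\kw{mod}(b[f(\id,\gamma)])
\end{mathpar}
\caption{The adjoint connectives. The context of parameters is omitted.}
\label{fig:rules}
\end{figure}

\begin{defi}
A \emph{local model} is an $\M$-category in which each $\CC_m$ is a model of \MLTT, equipped with
the structure of Figure~\ref{fig:rules}. There are also codes for $\FF_f$ and $\RR_f$, which take
codes as arguments, obey the same substitution law, and are decoded strictly by $\El$.
\end{defi}

The rules for $\RR_f$ single out the last input of $f$. The other inputs are reached through the
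invertible keys that permute inputs.

\begin{defi}
A \emph{model of \LR} consists of a model of \MLTT, called the \emph{base}, and a contravariant
functor from its contexts $\Omega$ to local models and their strict morphisms. In addition, each
closed local type $A$ over $\Omega$ has a base type $\GG A$ in $\Omega$, with mutually inverse
operations
\[
\inferrule{\Omega;\emp\vdash a:A}{\Omega\vdash\kw{glob}(a):\GG A}
\qquad\qquad
\inferrule{\Omega\vdash t:\GG A}{\Omega;\emp\vdash\kw{unglob}(t):A}
\]
and a strictly decoded code for $\GG$. All of these commute with base substitution.
\end{defi}

The variables of $\Omega$ are the parameters. A `closed' local type may thus depend on parameters.
For example, a parameter of type $\GG\UU$ is a variable closed type, so $\FF_f$ is a polymorphic
function $\GG\UU\to\dots\to\GG\UU$ of the base theory.

These definitions describe a generalized algebraic theory \cite{Car86}. As in \cite{GKNB21}, the
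\emph{syntax} is its initial model. Its types and terms are therefore taken up to definitional
equality.

\section{Programming with Adjoints}\label{sec:programming}

The eliminator of $\FF_f$ acts on a context with a single variable. Variables declared after that
one can be abstracted into the motive using $\Pi$. The right adjoints do the same for an enclosing
operation.

\begin{lem}\label{lem:elim}
Let $j=g(\id,\inn):g([\bar B],f([\bar A]))\to g([\bar B],[\FF_f(\bar A)])$, and let $C$ be a type over
its target. Every term $d$ of $C[j]$ is $t[j]$ for some term $t$ of $C$. If $\Id(t[j],t'[j])$ is
inhabited, then so is $\Id(t,t')$.
\end{lem}
\begin{proof}
The term $\kw{mod}(d)$ has type $\RR_g(\bar B\mid C)[\inn]$. Put
$t=\kw{open}(\kw{case}(\kw{mod}(d)))$. Since $\kw{open}$ is natural,
$t[j]=\kw{open}(\kw{case}(\kw{mod}(d))[\inn])=d$. For the last claim use the motive $\Id(t,t')$.
\end{proof}

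\subsection*{Recovering LSR}
Read a sequent $\bar A\vdash_f C$ of \cite{LSR17} as the set of terms of the closed type $C$ in the
context $f([\bar A])$. Keys interpret the structural rules and substitution interprets cut. The
constructor $\inn$ and Lemma~\ref{lem:elim} give the right and left rules of the positive connective
of LSR, while $\kw{mod}$ and $\kw{open}$ give those of the negative one. The uniqueness law of the
positive connective holds up to the identity type, as it does for the modal types of \MTT.

\subsection*{Recovering \MTT}
If $f$ is unary then $\bar A$ is empty, and $\RR_f$ is a size-preserving dependent right adjoint
\cite{BCM20} of $f$. By \cite[Theorem 7.1]{GKNB21}, a strictly 2-functorial family of such adjoints
between models of \MLTT\ is a model of \MTT. Hence every local model over $\NN^{\mathrm{coop}}$ is a
model of \MTT\ over $\NN$. By Figure~\ref{fig:rules} and Lemma~\ref{lem:elim}, each modality now has
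a left adjoint:
\[
\Tm([\FF_fA],B)\longrightarrow\Tm(f([A]),B)\cong\Tm([A],\RR_fB),
\]
where the first map is a bijection up to the identity type.

\subsection*{Left adjoints of families}
Let $X_i$ be closed types and $A_i$ types over $[X_i]$. Put $S_i=\Sigma(X_i,A_i)$ and
$\pi=\kw{case}(\inn[f(\kw{fst},\dots,\kw{fst})])$, a map from $\FF_f(\bar S)$ to $\FF_f(\bar X)$. Over
$z:\FF_f(\bar X)$ define
\[
E(z)=(y:\FF_f(\bar S))\times\Id(\pi(y),z).
\]
Two uses of $\inn$ and one of $\kw{refl}$ give a substitution
$j:f([X_1].A_1,\dots,[X_k].A_k)\to[\FF_f(\bar X)].E$. Path induction on $z$ followed by $\kw{case}$
shows that every term of $C[j]$ is of the form $t[j]$. So $E$ is the image of the families $A_i$
under the left adjoint. When $f$ is a tensor product, $E$ is the external tensor product of
dependent types.

\section{Models}\label{sec:models}

Fix Grothendieck universes $\V_0\in\V_1$ with $\M\in\V_0$. Presheaves take values in $\V_1$, and we
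call them \emph{small} if they take values in $\V_0$. We write $x\cdot r$ for the restriction of an
element $x$ along $r$.

\subsection{Day Convolution}
We extend the operations of a small $\M$-category $\CC$ to presheaves, following Day \cite{Day70}. An
\emph{$f$-map} $\bar X\to Y$ is a family of functions $\prod_iX_i(\Phi_i)\to Y(f(\bar\Phi))$ natural
in $\bar\Phi$. There is a universal one, written $\bar x\mapsto\gen{\bar x}_f$, with target
\[
f_!(\bar X)(\Psi)=\int^{\bar\Phi}\CC(\Psi,f(\bar\Phi))\times\textstyle\prod_iX_i(\Phi_i).
\]
Its elements are the expressions $\gen{\bar x}\cdot c$ with $c:\Psi\to f(\bar\Phi)$, subject to
$\gen{\bar x\cdot\bar r}\cdot c=\gen{\bar x}\cdot(f(\bar r)\circ c)$. We choose $\id_!X=X$.

The functors $f_!$ compose only up to isomorphism, so we use the standard strictification by formal
expressions (cf.\ \cite{Her00}). An object of $\Day(\CC)_m$ is a pair $(f;\bar X)$ of an operation
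with target $m$ and a list of presheaves. It has the \emph{realization} $f_!(\bar X)$, and morphisms
are maps of realizations. By an element of an object we mean an element of its realization. Put
\[
f\bigl((f_1;\bar X_1),\dots,(f_k;\bar X_k)\bigr)=(f\circ\bar f;\bar X_1,\dots,\bar X_k).
\]

\begin{lem}\label{lem:day}
For objects $\bar Z$ of $\Day(\CC)$ there are universal $f$-maps $\gen{-}_f:\bar Z\to f(\bar Z)$, and
$\Day(\CC)$ is an $\M$-category in which
\begin{align}
\gen{z}_{\id}=z,\qquad
\gen{\gen{\bar z_1}_{f_1},\dots,\gen{\bar z_k}_{f_k}}_f
  &=\gen{\bar z_1,\dots,\bar z_k}_{f\circ\bar f},\tag{D1}\\
f(\bar\varphi)\gen{\bar z}&=\gen{\varphi_1z_1,\dots,\varphi_kz_k},\tag{D2}\\
\theta\gen{\bar z}_f&=\gen{\bar z\sigma}_g\cdot\theta.\tag{D3}
\end{align}
\end{lem}
\begin{proof}
By Fubini and the co-Yoneda lemma, a composite of universal maps is universal. So there is a unique
$f$-map $\bar Z\to f(\bar Z)$ satisfying (D1) on the generators of the $Z_i$, and it is universal.
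Then (D1) holds in general, since both sides are natural and agree on generators. By universality,
(D2) defines $f$ on morphisms. Likewise (D3) defines the keys, because its right side is an $f$-map
by naturality of keys in $\CC$. Each remaining law equates two maps out of an object $f(\bar Z)$. It
can be checked on the elements $\gen{\bar z}$, where (D1)--(D3) reduce it to the same law in $\CC$.
\end{proof}

We shall use two further observations. First, let $B$ be a presheaf on the elements of $f(\bar Z)$. By
universality, applied to the total presheaf of $B$, a section of $B$ is the same as a natural family
of elements of the sets $B\gen{\bar z}$.

Second, the construction applies equally to a contravariant functor $\CC$ from a category $I$ to
small $\M$-categories. Presheaves are then taken on the total categories, $f$-maps are natural for
lists of morphisms over a common arrow of $I$, and the coends are computed in each $\CC(i)$. As the
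value of $f_!(\bar X)$ over $i$ depends only on the values of $\bar X$ over $i$, restriction along a
functor $I'\to I$ preserves all the structure strictly.

\subsection{Presheaf Models}

\begin{thm}\label{thm:models}
Let $\KK$ be an $\M$-category in which each $\KK_m$ has a surjective equivalence to the presheaves on
a small category. Suppose that every operation preserves colimits in each variable and sends small
presheaves to a small presheaf. Then $\KK$ is a local model in which
$\inn:f([\bar A])\to[\FF_f(\bar A)]$ is invertible, and it extends to a model of \LR\ whose base is
the set model.
\end{thm}
\begin{proof}
Transport to $\KK_m$ the usual model of \MLTT\ \cite{Hof97}, in which a type over $\Gamma$ is a
presheaf on the elements of $\Gamma$. With the Hofmann--Streicher universe \cite{HS97}, $\El$ is a
natural bijection from terms of $\UU$ to small types. Let $\FF_f(\bar A)$ be the presheaf
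$f([\bar A])$, let $\inn$ be the evident isomorphism, and put $\kw{case}(d)=d[\inn^{-1}]$. For
$x:\yo\Psi\to\Gamma$ put
\[
\RR_f(\bar A\mid B)(x)=\Tm\bigl(f([\bar A],\yo\Psi),\,B[f(\id,x)]\bigr).
\]
This is strictly stable under substitution. A term of this type is a compatible family of sections of
$B$ over the objects $f([\bar A],\yo\Psi)$. Their colimit is $f([\bar A],\Gamma)$, so such a family is
exactly a term of $B$. Both connectives preserve smallness, which gives their codes. Finally, assign
to a set $\Omega$ the power $\KK^\Omega$, and let $\GG A$ be the family of sets of closed terms of
$A$.
\end{proof}

The theorem applies to the presheaf models of \cite[\S8]{GKNB21}, whose locks are precomposition
functors. It also applies to $\Day(\CC)$ for every small $\M$-category $\CC$. In that model the
Yoneda lemma gives
\[
\FF_f(\yo\bar\Phi)\cong\yo f(\bar\Phi),\qquad
\RR_f(\yo\bar\Phi\mid\yo\Theta)\cong\CC(f(\bar\Phi,-),\Theta).
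\]
So the connectives extend the operations of $\CC$ and whatever right adjoints they have. For example,
if $f$ is the functor into the Kleisli category of a monad $T$, then $\RR_f\FF_f$ extends $T$ along
the Yoneda embedding.

\subsection{Left Adjoints of Open Types}
For a single lock $L$ between two different modes, the rule dual to that of \MTT\ would send a type
over $\Gamma$ to a type over $L\Gamma$. No such rule is sound, whatever its eliminator.

\begin{prop}\label{prop:nogo}
Let $L$ be the connected components functor from reflexive graphs to sets. There is no family of
functions $F:\Ty(\Gamma)\to\Ty(L\Gamma)$ such that $F(A[\gamma])\cong(FA)[L\gamma]$ for all $A$ and
$\gamma$, and $FA\cong LA$ for closed $A$.
\end{prop}
\begin{proof}
Let $\Gamma$ be an edge with vertices $x,y:1\to\Gamma$, and let $A$ be the subobject $x$. Then
$A[x]\cong1$ and $A[y]\cong0$. Since $Lx=Ly$, we would get $1\cong F(A[x])\cong F(A[y])\cong0$.
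\end{proof}

\section{Normalization}\label{sec:norm}

In this section $\M$ is arbitrary. We use a glued model in the style of Coquand \cite{Coq19}, whose
contexts are built by Day convolution over a category of renamings.

\subsection{Contexts and Renamings}
A \emph{tree} is an expression $f(a_1,\dots,a_k)$ in which each \emph{atom} $a_i$ is either $\emp$ or
$\Psi.A$, for a tree $\Psi$ and a type $A$ in the context that $\Psi$ denotes.

\begin{lem}\label{lem:trees}
Every base context of the syntax is denoted by a unique list of types, and every local context by a
unique tree.
\end{lem}
\begin{proof}
Form a model whose contexts are lists and trees, and whose substitutions, types and terms are those
of the contexts denoted. Operations act on trees by composition at the root. The empty context is
$\id(\emp)$, extension is $\id(\Psi.A)$, and base substitutions act on the types in a tree.
Denotation is a strict morphism to the syntax, so by initiality it has a section. This section is the
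identity on types and preserves all context formers. By induction it sends the context denoted by a
list or tree back to that list or tree.
\end{proof}

\begin{defi}
A \emph{system of renamings} consists of a category $\W_b$ whose objects are the base contexts, and a
contravariant functor $\Omega\mapsto\W(\Omega)$ from $\W_b$ to small $\M$-categories, the objects of
$\W(\Omega)$ being the local contexts over $\Omega$. We require the following.
\begin{enumerate}
\item All these categories have morphisms $\pp$ and lifts $r\mapsto r^+$. Lifting is functorial,
$\pp\circ r^+=r\circ\pp$, and reindexing along $\W_b$ preserves $\pp$ and lifts.
\item There are identity-on-objects functors to the categories of substitutions, which preserve
operations, keys, $\pp$, lifts and reindexing. We leave them implicit.
\item Every morphism is generated from identities, keys and $\pp$ by composition, lifts and
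operations.
\end{enumerate}
\end{defi}

The substitutions generated as in (3) form such a system. We will use a different one in
Section~\ref{sec:dec}, so here we fix an arbitrary one.

A \emph{world} $w$ is a base context $\Omega$ or a pair $(\Omega,\Psi)$ with $\Psi$ over $\Omega$. A
renaming $(\Omega',\Psi')\to(\Omega,\Psi)$ is a pair of renamings $\omega:\Omega'\to\Omega$ and
$r:\Psi'\to\Psi[\omega]$. Types and terms form presheaves on worlds. We write $w.A$ for the extension
of the last component of $w$, and put $(\omega,r)^+=(\omega,r^+)$. A \emph{variable} at $w$ is a
renaming $s:w\to w'.A$, taken modulo the equivalence relation generated by $s\sim r^+\circ s$. It
denotes the term $\qq[s]$. We also write $\qq$ for the variable given by an identity renaming.

\subsection{Normal Forms}
Normal types $N$, normal terms $v$ and neutral terms $e$ are presheaves on worlds. Each form has a
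denotation $|N|$, $|v|$ or $|e|$ in the syntax. With $\xi$ ranging over variables, the constructors
are
\begin{align*}
N::={}&\Bool\mid\UU\mid\Pi(N,N)\mid\Sigma(N,N)\mid\Id(N,v,v)\mid\El(e)\mid\FF_f(\bar N)
       \mid\RR_f(\bar N\,|\,N)\mid\GG N\\
v::={}&\kw{up}(e)\mid\kw{tt}\mid\kw{ff}\mid\lambda(v)\mid(v,v)\mid\kw{refl}(v)\mid\kw{mod}(v)
       \mid\kw{glob}(v)\mid\inn\gen{\bar v}\cdot c\mid\text{codes}\\
e::={}&\xi\mid e\,v\mid\kw{fst}(e)\mid\kw{snd}(e)\mid\kw{if}(v,v,e)\mid\kw{J}(v,e)\mid\kw{case}(v,e)
       \mid\kw{unglob}(e)\mid\kw{open}\gen{\bar v,e}\cdot c .
\end{align*}
There is one code constructor for each connective that has a code. The grammar is to be read as
follows.

\begin{enumerate}
\item[(N1)] A constructor takes \emph{all} the type and term arguments of the rule of the same name,
including domains, codomains and motives, which the grammar suppresses. Each argument is a normal
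type or term, except for the displayed $e$. It lives in the world in which the rule forms it, and the
denotations must make up a well-typed instance of the rule. In particular, closed arguments live at
$(\Omega,\emp)$. The constructors $\FF_f$, its code, and $\kw{unglob}$ may be used at any world
$(\Omega,\Psi)$ of the right mode. The form $\kw{case}(v,e)$ denotes $\kw{case}(|v|)[|e|]$, and
$\kw{up}(e)$ denotes $|e|$.
\item[(N2)] Every term argument, normal or neutral, carries an \emph{annotation}: a normal type that
denotes its type. In $\kw{up}(e)$ the annotation must be headed by $\Bool$, $\UU$, $\Id$, $\El$ or
$\FF_f$.
\item[(N3)] The arguments of $\inn$ and $\kw{open}$ lie in a Day convolution over $\W(\Omega)$. Both
first take normal types at $(\Omega,\emp)$ that denote $\bar A$. Let $X_i(\Phi)$ be the set of
annotated normal terms of type $A_i$ at $\Phi$. Let $Y(\Phi)$ be the set of pairs of a normal type
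$N$ at $f([\bar A],\Phi)$ and an annotated neutral term of type $\RR_f(\bar A\mid|N|)$ at $\Phi$. Then
$\inn$ takes an element of $f_!(\bar X)$ and $\kw{open}$ takes an element of $f_!(\bar X,Y)$. They
denote
\[
\inn[f(|\bar v|)\circ c]\qquad\text{and}\qquad\kw{open}(|e|)[f(|\bar v|,\id)\circ c].
\]
These respect the coend relation, by functoriality of $f$ and naturality of $\kw{open}$.
\end{enumerate}

Renamings act on the arguments in the way dictated by the substitution laws, using $r^+$ under a
binder and $f(\id,r)$ under $\RR_f$ and $\kw{mod}$. The \emph{skeleton} of a form is its finite tree
of constructors, labelled with their modes and operations. It includes the suppressed arguments and
the annotations, but forgets which variables and which renamings $c$ occur. Renaming preserves
skeletons, and the clauses above build the presheaf of forms with a given skeleton from those of its
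immediate subtrees. So the definition is an ordinary recursion on skeletons.

\begin{thm}[Normalization]\label{thm:norm}
Over every mode theory and at every world, each type is denoted by exactly one normal type, and each
term of each type by exactly one normal term.
\end{thm}

\subsection{The Glued Model}

\subsubsection*{Contexts}
A glued base context is a syntactic base context $\Omega_0$, a presheaf $O$ on $\W_b$, and a natural
assignment of a substitution $|o|:\Omega\to\Omega_0$ to each $o\in O(\Omega)$. Over it, a \emph{glued
presheaf} is a local context $\Gamma$ over $\Omega_0$, a presheaf $X$ on the triples
$(\Omega,o,\Psi)$, and a natural assignment of $|x|:\Psi\to\Gamma[|o|]$ to each
$x\in X(\Omega,o,\Psi)$.

A glued local context is a formal expression $(f;\bar X)$ of glued presheaves. It lies over
$f(\bar\Gamma)$, and its elements are those of $f_!(\bar X)$, with $|\gen{\bar x}|=f(|\bar x|)$. Here
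we use the indexed form of Lemma~\ref{lem:day}, with $I$ the category of elements of $O$. A glued
substitution, base or local, is a syntactic substitution $\gamma$ with a natural map $\varphi$ on
elements such that $|\varphi x|$ is $\gamma$ applied to $|x|$.

The equation $|\gen{\bar z}|=f(|\bar z|)$ extends to all formal expressions by (D1). The maps (D2)
and (D3) then lie over the syntactic operations and keys, by functoriality and naturality. So glued
local contexts form an $\M$-category, which depends strictly functorially on the glued base context.

\subsubsection*{Types and terms}
We treat base and local contexts together. An element $x$ of a glued context lies at a world $w$, and
we write $A[x]$ and $t[x]$ for the resulting instances at $w$ of syntactic types and terms. A
\emph{glued type} consists of a syntactic type $A$, a presheaf $A^\bullet$ on the elements $x$, and
the following data, all natural in $x$:
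\begin{itemize}
\item for each \emph{value} $a\in A^\bullet(x)$, a term $|a|$ of type $A[x]$;
\item a normal type $N_A(x)$ that denotes $A[x]$;
\item a map $\up$ from neutral terms of type $A[x]$ to $A^\bullet(x)$, with $|\up e|=|e|$;
\item a map $\dn$ from $A^\bullet(x)$ to normal terms of type $A[x]$, with $|\dn a|=|a|$.
\end{itemize}
It is small if $A^\bullet$ is. A \emph{glued term} is a syntactic term $t$ with a section $t^\bullet$
of $A^\bullet$ such that $|t^\bullet(x)|=t[x]$. Substitution acts on these data by precomposition.
The empty context is the terminal presheaf over $\emp$, and the extension by $A$ is the presheaf of
pairs $(x,a)$ over $\Gamma.A$. In the local case both are formal expressions with operation $\id$.
This gives categories with families.

The extension by $A$ has the \emph{generic element} $x^+=(x\cdot\pp,\up\qq)$ at $w.A[x]$, and
\begin{equation}\label{eq:plus}
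(x\cdot r)^+=x^+\cdot r^+ .
\end{equation}
If $A$ is closed and $(\Omega,o)$ is understood, $a^\circ$ denotes the generic element of $[A]$
obtained from the unique element of the empty context at $(\Omega,o,\emp)$.

\subsubsection*{Connectives}
In the formulas below the suppressed arguments and the annotations are filled in by one rule. A type
is given by $N$ of the corresponding glued type, and a term by $\dn$ of the corresponding value.
Under a binder these are evaluated at the generic element, which is $x^+$, $\gen{\bar a^\circ}$ or
$\gen{\bar a^\circ,x}$, and closed arguments are evaluated at $(\Omega,o,\emp)$. The same rule defines
$N$ for each compound type. For example,
\[
N_{\Pi(A,B)}(x)=\Pi(N_A(x),N_B(x^+)),\qquad
N_{\RR_f(\bar A\mid B)}(x)=\RR_f\bigl(N_{\bar A}(\Omega,o,\emp)\mid N_B\gen{\bar a^\circ,x}\bigr).
\]
Throughout, $x$ lies at $w$ and $r$ ranges over renamings $w'\to w$.

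\begin{description}
\item[Products] A value is a term $t$ of type $\Pi(A,B)[x]$ with a natural family
$\varphi(r,a)\in B^\bullet(x\cdot r,a)$, for $a\in A^\bullet(x\cdot r)$, such that
$|\varphi(r,a)|=t[r]\,|a|$. It denotes $t$. Put
\[
\dn(t,\varphi)=\lambda(\dn\varphi(\pp,\up\qq)),\qquad
\up e=\bigl(|e|,\ (r,a)\mapsto\up((e\cdot r)\,\dn a)\bigr).
\]
The abstraction of $b$ has the family $(r,a)\mapsto b^\bullet(x\cdot r,a)$, and application returns
$\varphi(\id,a)$.

\item[Sums] A value is a pair $(a,b)$ with $a\in A^\bullet(x)$ and $b\in B^\bullet(x,a)$. It denotes
$(|a|,|b|)$. Put $\dn(a,b)=(\dn a,\dn b)$ and $\up e=(\up\kw{fst}(e),\up\kw{snd}(e))$. Pairing and
projections are those of sets.

\item[Booleans and identity types] A value of $\Bool$ is $\kw{tt}$, $\kw{ff}$ or a neutral term. A
value of $\Id(A,a,b)$ is a neutral term, or the symbol $\kw{refl}$ provided that
$a^\bullet(x)=b^\bullet(x)$. In both cases $\up e=e$ and $\dn e=\kw{up}(e)$, and $\dn$ sends a
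constructor to the normal form of the same name. On a constructor, $\kw{if}$ and $\kw{J}$ return the
value of the relevant branch. On a neutral $e$ they return
$\up\kw{if}(\dn d_0^\bullet(x),\dn d_1^\bullet(x),e)$ and $\up\kw{J}(\dn d^\bullet(x^+),e)$.

\item[Left adjoints] A value of $\FF_f(\bar A)$ at $(\Omega,o,\Psi)$ is either a neutral term or an
element $y$ of the glued context $f([\bar A])$ at $(\Omega,o,\Psi)$. The latter denotes $\inn[y]$. Put
\begin{gather*}
\up e=e,\qquad\dn e=\kw{up}(e),\qquad\dn(\gen{\bar a}\cdot c)=\inn\gen{\dn\bar a}\cdot c,\\
\inn^\bullet(y)=y,\qquad\kw{case}(d)^\bullet(y)=d^\bullet(y),\qquad
\kw{case}(d)^\bullet(e)=\up\kw{case}(\dn d^\bullet\gen{\bar a^\circ},e).
\end{gather*}
The third formula is well defined because it applies $f_!$ to natural maps. This is the reason for
(N3).

\item[Right adjoints] A value is a term $t$ of type $\RR_f(\bar A\mid B)[x]$ with a natural family
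\[
\varphi(r,\bar a)\in B^\bullet\gen{\bar a,x\cdot r}\qquad\text{such that}\qquad
|\varphi(r,\bar a)|=\kw{open}(t[r])[f(|\bar a|,\id)].
\]
Here $a_i$ ranges over the values of $A_i$ at all $(\Omega',o',\Phi_i)$, where $(\Omega',o')$ is the
base part of $x\cdot r$. The value denotes $t$. Put
\[
\dn(t,\varphi)=\kw{mod}(\dn\varphi(\id,\bar a^\circ)),\qquad
\up e=\bigl(|e|,\ (r,\bar a)\mapsto\up\kw{open}\gen{\dn\bar a,e\cdot r}\bigr).
\]
The last family is natural by (N3). The term $\kw{mod}(b)$ has the family
$(r,\bar a)\mapsto b^\bullet\gen{\bar a,x\cdot r}$. If $t^\bullet(x)=(t[x],\varphi_x)$, put
$\kw{open}(t)^\bullet\gen{\bar a,x}=\varphi_x(\id,\bar a)$. This determines a section by the first
observation after Lemma~\ref{lem:day}.

\item[Global sections] A value of $\GG A$ at $(\Omega,o)$ is a term $t$ with a natural family
$\varphi(\omega,\Psi)\in A^\bullet(\Omega',o\cdot\omega,\Psi)$ whose members denote
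$\kw{unglob}(t[\omega])$. Put $\dn(t,\varphi)=\kw{glob}(\dn\varphi(\id,\emp))$, and give $\up e$ the
family $\up\kw{unglob}(e\cdot\omega)$. The term $\kw{glob}(a)$ has the family
$a^\bullet(\Omega',o\cdot\omega,\Psi)$, and $\kw{unglob}$ returns $\varphi(\id,\Psi)$.

\item[Universes] Let $\yo w$ be the glued context whose elements are the renamings into $w$. If
$w=(\Omega,\Psi)$, it lies over the glued base context $\yo\Omega$. A value of $\UU$ at $w$ is a pair
$(v,D)$ of a normal term $v$ of type $\UU$ and a small glued type $D$ over $\yo w$ with syntactic part
$\El|v|$. It denotes $|v|$, and $\dn(v,D)=v$. Put $\up e=(\kw{up}(e),D_e)$, where the values of $D_e$
at $r$ are the neutral terms of type $\El|e\cdot r|$, its maps are $\up e'=e'$ and
$\dn e'=\kw{up}(e')$, and its normal type is $\El(e\cdot r)$.

An element at $w$ is the same as a substitution from $\yo w$, and a glued type with a given syntactic
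part is the same as a compatible family of its restrictions along these substitutions. So a glued
term of $\UU$ amounts to a triple: a syntactic code $a$, a small glued type over $\El(a)$, and a
natural family of normal forms of the $a[x]$. We let $\El$ select the second component. The code of a
connective acts on the three components by the syntactic code, by the glued connective above, which
preserves smallness, and by the normal code constructor. Thus $\El$ computes strictly.
\end{description}

\begin{lem}\label{lem:glued}
These data form a model of \LR, and taking syntactic parts is a strict morphism to the syntax.
\end{lem}
\begin{proof}
Every formula is natural, by \eqref{eq:plus} and naturality of $\gen{-}$. The conditions on
denotations for $\up$ and $\dn$ follow from the syntactic $\eta$ laws for $\Pi$, $\Sigma$, $\RR_f$ and
$\GG$, and are immediate for the other types. The conditions for the term formers follow from the
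syntactic $\beta$ and substitution laws.

A formula at $x$ consults its arguments only at restrictions of $x$, at elements built from these by
extension and $\gen{-}$, and at elements of contexts built from closed types over the same base. So
it commutes strictly with local substitution, by (D2), and with base substitution, by the second
observation after Lemma~\ref{lem:day}.

The $\beta$ laws hold by construction; for $\kw{open}(\kw{mod}(b))=b$ it is enough to compare at the
elements $\gen{\bar a,x}$. The $\eta$ law for sums is that of sets. For $\Pi$, $\RR_f$ and $\GG$,
naturality of a glued term gives $\varphi_x(r,-)=\varphi_{x\cdot r}(\id,-)$, which is the $\eta$ law.
The last claim holds by construction.
\end{proof}

\subsection{Deriving Normalization}
By Lemma~\ref{lem:glued} and initiality there is a strict morphism $\sem{-}$ from the syntax to the
glued model such that $\sem{X}$ has syntactic part $X$. Using Lemma~\ref{lem:trees}, define an element
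$\rho_w$ of $\sem{w}$ at the world $w$ by
\[
\rho_\emp=*,\qquad\rho_{w.A}=(\rho_w)^+,\qquad
\rho_{f(\bar\Psi)}=\gen{\rho_{\Psi_1},\dots,\rho_{\Psi_k}}_f ,
\]
where local elements over $\Omega$ have base part $\rho_\Omega$. The last equation is a definition
when the $\Psi_i$ are atoms, and holds in general by (D1). Each $\rho_w$ denotes the identity
substitution.

\begin{lem}\label{lem:rho}
For every renaming $r:w'\to w$ we have $\sem{r}(\rho_{w'})=\rho_w\cdot r$.
\end{lem}
\begin{proof}
For base renamings, and for local renamings over a fixed $\Omega$, we check the generators. The
property holds for identities and is closed under composition. It holds for $\pp$ by the definition
of $x^+$ and for keys by (D3). It is preserved by lifts by \eqref{eq:plus}, and by operations by (D2)
and naturality of $\gen{-}$. For a renaming $(\omega,\id):(\Omega',\Psi[\omega])\to(\Omega,\Psi)$ it
follows from the case of $\omega$ by induction on $\Psi$, again by \eqref{eq:plus} and naturality of
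$\gen{-}$. Every renaming is a composite of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
For a type $A$ and a term $t$ at $w$ put
\[
\nf(A)=N_{\sem{A}}(\rho_w),\qquad\mathrm{ev}(t)=\sem{t}^\bullet(\rho_w),\qquad
\nf(t)=\dn\mathrm{ev}(t).
\]
Then $|\nf(A)|=A$ and $|\nf(t)|=t$, which proves existence. For uniqueness we show
\[
\nf|N|=N,\qquad\nf|v|=v,\qquad\mathrm{ev}|e|=\up e
\]
by simultaneous induction on skeletons. By Lemma~\ref{lem:rho}, $\nf$ and $\mathrm{ev}$ commute with
renaming, so each equation passes from a form to its restrictions. The generic elements formed from
$\rho_w$ are the elements $\rho$ of the corresponding worlds. Hence the model fills in each suppressed
argument or annotation with $\nf$ of its denotation, which is the original one by induction. This
settles all normal types except $\El(e)$, and leaves only the displayed arguments in the other cases.

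\emph{Variables.} Every variable is a restriction of some $\qq$, and $\mathrm{ev}(\qq)=\up\qq$ by the
definition of $\rho_{w.A}$.

\emph{Introductions.} We have $\nf(\lambda b)=\lambda(\dn\sem{b}^\bullet(\rho_w^+))=\lambda(\nf(b))$
and $\nf(\kw{mod}(b))=\kw{mod}(\dn\sem{b}^\bullet\gen{\bar a^\circ,\rho_w})=\kw{mod}(\nf(b))$. In the
same way $\nf$ commutes with pairing, $\kw{glob}$, $\kw{tt}$, $\kw{ff}$, $\kw{refl}$ and the codes.
For $\inn\gen{\bar v}\cdot c$ we may assume $c=\id$. By (D2),
$\mathrm{ev}(\inn[f(|\bar v|)])=\gen{\mathrm{ev}|\bar v|}$, and $\dn$ sends this to
$\inn\gen{\nf|\bar v|}=\inn\gen{\bar v}$.

\emph{Eliminations.} By induction the principal argument evaluates to $\up e$. The definition of
$\up$ at products gives $\mathrm{ev}(|e|\,|v|)=\up(e\,\nf|v|)=\up(e\,v)$, and the projections and
$\kw{unglob}$ are read off in the same way. For $\kw{if}$, $\kw{J}$ and $\kw{case}$ we have
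$\up e=e$, so the neutral clause of the eliminator applies. It rebuilds the form from $e$ and from
$\nf$ of the branches. For $\kw{open}\gen{\bar v,e}\cdot c$ we may assume $c=\id$. If
$\up e=(|e|,\varphi)$, then (D2) gives
\[
\mathrm{ev}\bigl(\kw{open}(|e|)[f(|\bar v|,\id)]\bigr)=\varphi(\id,\mathrm{ev}|\bar v|)
=\up\kw{open}\gen{\nf|\bar v|,e}=\up\kw{open}\gen{\bar v,e}.
\]

\emph{Coercions.} For $\El(e)$, induction gives $\mathrm{ev}|e|=(\kw{up}(e),D_e)$, and so
$\nf(\El|e|)=\El(e)$. For $\kw{up}(e)$, induction gives $\nf|e|=\dn\up e$. This is $\kw{up}(e)$ when
the annotation is headed by $\Bool$, $\UU$, $\Id$ or $\FF_f$. If the annotation is $\El(e')$, then by
induction the glued type at $\rho_w$ is $D_{e'}$, and again $\dn\up e=\kw{up}(e)$.
\end{proof}

It follows that the connectives $\Pi$, $\Sigma$, $\Id$, $\Bool$, $\UU$, $\FF_f$, $\RR_f$ and $\GG$ are
injective and pairwise distinct in every context. Call a world \emph{variable-free} if it is built
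without context extension, as are $\emp$ and $(\emp,\emp.\lock_\mu)$.

\begin{cor}[Canonicity]\label{cor:canon}
At a variable-free world, every term of $\Bool$ equals exactly one of $\kw{tt}$ and $\kw{ff}$, every
term of an identity type is a reflexivity, and every term of $\FF_f(\bar A)$ is
$\inn[f(\bar t)\circ c]$ for a renaming $c$ and terms $t_i$ at variable-free worlds.
\end{cor}
\begin{proof}
A renaming with variable-free source has variable-free target. Indeed, this holds vacuously for $\pp$
and for lifts, it holds for keys, and it is preserved by composition and operations. So a
variable-free world has no variables, and the principal argument of any other neutral term at such a
world again lives at a variable-free world. By induction on skeletons there are no neutral terms at
these worlds. A normal term there is thus an introduction form, and since the connectives are
injective and distinct it is one for the type at hand. Finally $\kw{tt}\ne\kw{ff}$ by uniqueness of
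normal forms.
\end{proof}

\section{Deciding Conversion}\label{sec:dec}

By Theorem~\ref{thm:norm} it remains to compare normal forms, and the only difficulty lies in the
coends of (N3). Types cannot be erased for this purpose. A key may identify two variables and so turn
an ill-typed expression into a well-typed one, whereas the coend relation runs through well-typed
forms only. The annotations (N2) will let us test typing inside an induction on skeletons.

\subsection{Finitary Mode Theories}
Let $\M$ be linear, and let $g$ and $f$ be operations with the same target. A \emph{cut} of $g$ along
$f$ is a list of operations $\bar h$ with a cell $\theta:g\to f\circ\bar h$. A morphism
$(\bar h,\theta)\to(\bar h',\theta')$ is a list of cells $\beta_i:h_i\to h_i'$ with
$\theta'=(\id_f*\bar\beta)\theta$. This defines a category $\Cut(g,f)$.

A \emph{finite presentation} of the cuts is a finite list of cuts $\kappa_i$ and a finite list of
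cospans $\kappa_i\xrightarrow{u}\kappa'\xleftarrow{u'}\kappa_j$ with the following property. For every
cut $\kappa$, the arrows from the $\kappa_i$ to $\kappa$ form a single nonempty class for the
equivalence relation generated by $su\sim su'$, where $(u,u')$ is a listed cospan and
$s:\kappa'\to\kappa$. In other words, the constant functor $1$ is the corresponding coequalizer of
covariant representables. The colimit of any presheaf $P$ on $\Cut(g,f)$ is then
\begin{equation}\label{eq:colim}
\textstyle\coprod_iP(\kappa_i)\big/(y\cdot u\sim y\cdot u'),\qquad y\in P(\kappa').
\end{equation}

\begin{defi}
A linear mode theory is \emph{finitary} if its modes, operations and cells form decidable sets on
which all the structure is computable, and if from $g$ and $f$ one can compute a finite list of all
cells $g\to\id$ and a finite presentation of the cuts of $g$ along $f$.
\end{defi}

If $\Cut(g,f)$ is finite, we may list all its objects and all cospans $(u,\id)$. If it has finitely
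many components, each with an initial object, we may list these objects and no cospans.

\begin{exa}
The following mode theories are finitary.
\begin{enumerate}
\item Every finite 2-category, such as that of the idempotent modalities $\flat\dashv\sharp$.
\item $\kw{Com}$ and $\kw{Ass}$. The arities of the $h_i$ add up to that of $g$, so $\Cut(g,f)$ is
finite.
\item The mode theory of guarded recursion \cite[\S9.1]{GKNB21}. Its modalities are $1_s$, $\gamma$,
$\ell^a$, $\ell^a\delta$ and $\ell^a\delta\gamma$. Each of the last three families is ordered by $a$,
and the only other inequalities are $\ell^a\delta\gamma\le\ell^b$ for $a\le b$. So only finitely many
$\rho$ satisfy $\rho\circ\mu\le\nu$.
\item The walking comonad and the walking monad, whose modalities are finite ordinals. For the
comonad a cut of $n$ along $k$ is a monotone map $n\to h+k$. Its component is determined by the part
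that lands in $k$, and contains the initial cut which is the identity on the remaining part. For the
monad a cut is a monotone map $h+k\to n$, and morphisms of cuts are monotone maps $h'\to h$. Its
component is determined by the restriction to $k$. In the initial cut, $h$ is the set of lower bounds
in $n$ of the image of $k$.
\end{enumerate}
\end{exa}

\subsection{Renamings as Maps of Trees}
For linear $\M$ we describe a combinatorial system of renamings. Draw a context as a planar rooted
tree whose vertices carry operations. An atom $\emp$ is a leaf, and an atom $\Psi'.A$ is an inner edge
labelled $A$ that leads to the tree of $\Psi'$. For a set $D$ of inner edges, let $\Psi/D$ be obtained
by contracting them and composing the operations at their ends. A set $E$ of inner edges is an
\emph{exposure} if it contains, with each edge, all edges between it and the root. We write $g_E$ for
the root operation of $\Psi/E$. Erasing the edges of $E$ by weakening, starting at the root, gives a
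substitution $\Psi\to\Psi/E$.

A \emph{tree map} $\Psi\to\Phi$ is a set $D$ together with a cell out of the operation at each vertex
of $\Psi/D$. We require that replacing each operation by the target of its cell, and permuting inputs
accordingly, produces $\Phi$ apart from the types. To compose it with a second map that contracts
$D'$, carry $D'$ back to $\Psi/D$ and contract it. Then combine the cells of the first map at merged
vertices using $*$, and compose vertexwise with the cells of the second. The two bracketings of a
triple composite contract the same edges, and they have the same cells because $*$ is associative and
functorial.

By recursion on $\Psi$ we define when a tree map is well typed and which substitution it denotes. A
surviving edge matches an atom $\Psi'.A$ with an atom $\Phi'.B$, and the map restricts to
$r:\Psi'\to\Phi'$. We require that $r$ be well typed and that $A=B[r]$. Let $E$ be the largest
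exposure inside $D$, and let $\theta:g_E\to h$ be the cell at the root. The map denotes
\begin{equation}\label{eq:word}
\Psi\longrightarrow\Psi/E=g_E(\bar a)\xrightarrow{\ \theta\ }h(\bar a\sigma)
\xrightarrow{\ h(\bar s)\ }\Phi,
\end{equation}
where each $s_j$ is $\id_\emp$ or the lift $r^+$ of a restriction.

\begin{lem}
The well-typed tree maps form a system of renamings. For the base we regard lists as trees all of
whose operations are identities.
\end{lem}
\begin{proof}
We show by induction on $\Psi$ that a composite of well-typed maps is well typed and denotes the
composite substitution. The first claim follows from the second for subtrees. For the second, it is
enough to postcompose \eqref{eq:word} with each of the three kinds of factor. A factor $h(\bar s')$
merges with $h(\bar s)$ by induction. A key moves past $h(\bar s)$ by naturality and merges with
$\theta$. A weakening at input $j$ meets $s_j=r^+$, and $\pp\circ r^+=r\circ\pp$. Now expand $r$ as in
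\eqref{eq:word}, with root cell $\theta_r$. The weakenings move before $\theta$ by naturality, and the
two keys merge to the key of $\theta*(\id,\dots,\theta_r,\dots,\id)$. In each case we obtain
\eqref{eq:word} for the composite tree map.

The map $f(\bar r)$ contracts the edges contracted by the $r_i$. Its root cell is $\id_f*\bar\theta$,
where $\bar\theta$ are their root cells, and its other cells are theirs. A key contracts nothing and
has the root cell $\theta*\overline{\id}$. The map $\pp$ contracts the single edge at the root, and
$r^+$ is $r$ above that edge. All unspecified cells are identities. The required equations are
instances of the unit, associativity and functoriality laws of $*$. Base renamings act only on the
types. Generation follows from \eqref{eq:word}.
\end{proof}

Call a tree map \emph{outer} if $D$ is an exposure and all its cells away from the root are
identities. Call it \emph{inner} if it contracts no edge at the root and its root cell is an
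identity. Both classes are closed under composition and operations, and \eqref{eq:word} is the unique
factorization of a map as an outer map followed by an inner one.

An exposure $E$ of $\Psi$ and a cut $\kappa=(\bar h,\theta)$ of $g_E$ along $f$ distribute the atoms
of $\Psi/E$ among the $h_i$. This gives contexts $\Psi_i^{E,\kappa}$ and an outer map
$\Psi\to f(\bar\Psi^{E,\kappa})$. Let $a=\Psi'.A$ be an atom of $\Psi/E$. Substituting the root
operation of $\Psi'$ at the input $a$ turns $\kappa$ into a cut $\kappa^a$ of $g_{E\cup a}$. Erasing
$a$ in the component that contains it gives a list of renamings
$\bar\pp_a:\bar\Psi^{E,\kappa}\to\bar\Psi^{E\cup a,\kappa^a}$.

\begin{lem}\label{lem:finite}
Let $\M$ be finitary. The variables at a world form a finite set that can be computed. If the
presheaves $X_i$ on $\W(\Omega)$ have computable finite values and computable restriction maps, then
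$f_!(\bar X)(\Psi)$ is a finite set that can be computed, and equality of its elements
$\gen{\bar x}\cdot c$ is decidable.
\end{lem}
\begin{proof}
A renaming $w\to w'.A$ is uniquely $r^+\circ c$ with $c$ outer, and $c$ is unchanged when we
postcompose with a lift. So variables correspond to outer maps into a context of the form $\Psi'.A'$.
These are given by an exposure $E$ that leaves just one atom, which is not $\emp$, and a cell
$g_E\to\id$. There are finitely many, and they can be listed.

We claim that $f_!(\bar X)(\Psi)$ is the set of triples $(E,\kappa,\bar x)$ with
$x_i\in X_i(\Psi_i^{E,\kappa})$, modulo
\begin{align}
(E,\kappa,\bar x\cdot\bar\beta)&\sim(E,\kappa',\bar x)\quad\text{for }\bar\beta:\kappa\to\kappa',
\tag{K}\\
(E,\kappa,\bar x\cdot\bar\pp_a)&\sim(E\cup a,\kappa^a,\bar x).\tag{W}
\end{align}
Both relations hold in the coend, so the quotient maps to it. Conversely, take
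$\gen{\bar x}\cdot c$ with $c:\Psi\to f(\bar\Phi)$. Factor $c=f(\bar s)\circ c_0$, where the $s_i$ are
inner and $c_0$ is the outer map of some $(E,\kappa)$. Send the element to
$(E,\kappa,\bar x\cdot\bar s)$. To see that this respects the coend relation, let
$\bar r:\bar\Phi\to\bar\Phi'$, and factor $r_i\circ s_i=s_i'\circ u_i$ with $u_i$ outer and $s_i'$
inner. The two sides of the relation go to $(E,\kappa,\bar x'\cdot\bar s'\cdot\bar u)$ and
$(E',\kappa',\bar x'\cdot\bar s')$, where $(E',\kappa')$ describes $f(\bar u)\circ c_0$. Since
$\bar u$ is a composite of erasures followed by a list of keys, these are related by (W) and (K). The
two maps are inverse to each other, which proves the claim.

There are finitely many exposures. For each one, the quotient by (K) is the colimit of a presheaf on
$\Cut(g_E,f)$, so it is the finite set \eqref{eq:colim}. Any triple can be located in that set by
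searching for an arrow from a listed cut. Finally, if $\bar\beta:\kappa\to\kappa'$, then
$\bar\pp_a\circ\bar\beta=\bar\beta^a\circ\bar\pp_a$ for the induced
$\bar\beta^a:\kappa^a\to(\kappa')^a$, by naturality of keys. So (W) for $\kappa'$ follows from (K) and
(W) for $\kappa$. It is therefore enough to impose (W) for the listed cuts, where it has finitely many
instances.
\end{proof}

\subsection{The Decision Procedure}

\begin{thm}\label{thm:dec}
Over a finitary mode theory, definitional equality of contexts, types and terms of \LR\ is decidable.
So is type checking of the expressions of the generalized algebraic theory.
\end{thm}
\begin{proof}
We use tree maps as renamings. The derivable judgments are recursively enumerable. A form is given by
a finite \emph{description}, namely an expression of the grammar with explicit renamings, and a
description is well formed just when finitely many judgments are derivable. By
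Theorem~\ref{thm:norm}, a search therefore computes a description of $\nf(A)$ or $\nf(t)$ from a
well-formed $A$ or $t$. Restriction along a renaming is computable on descriptions.

We solve two problems by recursion on a skeleton $S$, uniformly in the world $w$:
\begin{enumerate}
\item compute a finite list of descriptions that includes every form at $w$ with skeleton $S$;
\item decide whether two descriptions with skeleton $S$ give the same form.
\end{enumerate}
If (2) is solved for the skeleton of a normal type $N$, we can decide whether $A=|N|$ for an
\emph{arbitrary} type $A$. By uniqueness of normal forms it is enough to compute $\nf(A)$, compare the
two skeletons, and apply (2) if they agree.

Lemma~\ref{lem:finite} handles variables. Consider a constructor other than $\inn$ and $\kw{open}$.
For (2) we compare the arguments and annotations in order. For (1) we choose them in order from the
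lists for the subtrees of $S$, noting that the world of each is determined by the earlier choices. We
must then discard the ill-typed choices. Each typing condition concerns a term argument with an
annotation $N$, and says that the type of the argument and the type required by the rule both equal
$|N|$. The skeleton of $N$ is a proper subtree of $S$, so this can be decided.

For $\inn$ and $\kw{open}$ we treat the closed types $\bar A$ in the same way. The same procedure then
computes the values of the presheaves $X_i$ and $Y$ of (N3), restricted to the relevant skeletons, as
finite sets with decidable equality. Lemma~\ref{lem:finite} now solves both problems. This completes
the recursion.

Types and terms are compared through their normal forms. By Lemma~\ref{lem:trees}, contexts are
compared by comparing their trees and then the types on corresponding edges. Finally, an expression of
the algebraic theory is well formed just when its arguments are well formed and have the required
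sorts. There are no equations between sorts, and sorts are indexed only by contexts and types, so this
can be decided by recursion on the expression.
\end{proof}

\subsection{Decidable Mode Theories Are Not Enough}
Conversion in \MTT\ is decidable whenever equality of modalities and of 2-cells is \cite{Gra26}. We
now show that this guarantee is lost as soon as a lock is represented by a type, whichever elimination
rules one chooses.

\begin{thm}\label{thm:undec}
There is a finitely presented, poset-enriched 2-category $\NN$ with decidable equality and order, and
a modality $\mu$ of $\NN$, with the following property. Let $T$ be a generalized algebraic theory that
extends \MTT\ over $\NN$ and has a closed type $D$ and a term $[\Bool].\lock_\mu\vdash i:D$. Suppose
that the models $\Day(\CC)$ of \MTT\ extend to models of $T$ in which $i:[\Bool].\lock_\mu\to[D]$ is
invertible. Then equality of terms in $T$ is undecidable. The same holds for \LR\ over
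$\NN^{\mathrm{coop}}$.
\end{thm}
\begin{proof}
Take a finitely presented monoid $Q$ with undecidable word problem \cite{Pos47}. We may assume that
the two sides of each relation have different lengths. Indeed, trivial relations and relations between
two letters can be eliminated, and a relation $u=v$ between longer words of equal length can be
replaced by $z=u$ and $z=v$ for a new letter $z$. Write $u\le v$ if $v$ is obtained from $u$ by
applying relations in the direction that increases length. This is a decidable partial order which is
compatible with concatenation, and its connected components are the elements of $Q$.

Let $\NN$ have two modes $m$ and $n$. The modalities $m\to m$ are the words, ordered by $\le$. The
only others are $1_n$ and $\mu:n\to m$, with $u\circ\mu=\mu$ for every word $u$. This 2-category is
finitely presented.

For each word $u$ let $\kw{tt}_u:\emp.\lock_u\to[\Bool]$ be the constant $\kw{tt}$. Since
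$\emp.\lock_u.\lock_\mu=\emp.\lock_\mu$, the terms
\[
\emp.\lock_\mu\vdash t_u=i[\kw{tt}_u.\lock_\mu]:D
\]
all have the same context and type. We claim that $t_u=t_v$ if and only if $u=v$ in $Q$.

Suppose $u\le v$, with key $k:\emp.\lock_v\to\emp.\lock_u$. Then $\kw{tt}_u\circ k=\kw{tt}_v$.
Moreover $k.\lock_\mu$ is the key of a 2-cell $\mu\Rightarrow\mu$, and so it is the identity. Hence
$t_u=t_v$, and one direction follows.

For the converse, let $\CC_m$ be the poset of words with an arrow $v\to u$ when $u\le v$, let
$w.\lock_u=wu$, and let $\CC_n$ be the terminal category. In $\Day(\CC)$ the lock of $\mu$ takes the
colimit of a presheaf. So $\emp.\lock_\mu$ is the set $Q$, and $[\Bool].\lock_\mu$ is $Q\times2$. By
(D1) and (D2), $\kw{tt}_u.\lock_\mu$ sends the class of $w$ to the pair of the class of $wu$ and
$\kw{tt}$. As $i$ is invertible, $t_u=t_v$ implies $u=v$ in $Q$, by taking $w$ empty. For \LR, use
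$D=\FF_\mu(\Bool)$, $i=\inn$ and Theorem~\ref{thm:models}.
\end{proof}

\section{Related Work}

\subsection{Multimodal and Fitch-style type theories}
The closest metatheorem is Gratzer's normalization theorem for \MTT\ \cite{Gra26}, which also proceeds
by gluing. The normal forms of \MTT\ contain 2-cells only at variables, and so they need no quotient.
Our $\RR_f$ generalizes the dependent right adjoints of \cite{BCM20}. \textsf{FitchTT} \cite{GCK22} and
Shulman's \textsf{MATT} \cite{Shu23} avoid cuts in the elimination rule by giving the lock a further,
possibly parametric, left adjoint. In \textsf{MATT} both halves of an adjunction act on types, but
its semantics asks that the left half preserve finite limits. Clouston's simply-typed calculi
\cite{Clo18} do include a left adjoint, whose eliminator is the non-dependent unary form of ours.

\subsection{Adjoint logic}
We take the mode theories and the pair of connectives from \cite{LS16,LSR17}. A dependent extension of
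that framework is outlined in \cite{Lic19}; we make no claim that it agrees with \LR. Bernardy and Abel
\cite{BA26} treat arbitrary functors as modalities in a linear calculus. Dawson, Par\'e and Pronk
\cite{DPP03} showed that freely adjoining adjoints to a category can make equality of 2-cells
undecidable, and Theorem~\ref{thm:undec} follows their idea of encoding a connectivity problem.

\subsection{Substructural dependent type theories}
Our tree-shaped contexts descend from the logic of bunched implications \cite{OP99}. Sch\"opp and Stark
\cite{SS04} combined bunches with dependent types for an affine tensor product, and their monoidal
connectives already take closed arguments. Riley \cite{Ril22} developed a bunched homotopy type theory
for parametrized spectra. Our parameters resemble the cartesian zone of \cite{KPB15} and the crisp
variables with which \cite{LOPS18} axiomatizes an adjoint that exists only globally. Aberl\'e
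\cite{Abe24} follows a different route, in which context extension itself is substructural.

\subsection{Normalization by gluing}
Normalization over a category of renamings goes back to \cite{AHS95,Fio02}. Our treatment of the
ordinary connectives and of the universe is that of Coquand \cite{Coq19}. Veltri \cite{Vel22} gives
normalization by evaluation for simply-typed substructural calculi. The new ingredients here are the
use of Day convolution in dependently typed normal forms, uniformly in the mode theory, and the
induction on skeletons that decides the resulting quotients.

\section{Conclusions}

We have added left adjoints and operations of arbitrary arity to multimodal dependent type theory. The
resulting system has unique normal forms and satisfies canonicity over every mode theory, and its type
checking is decidable over every finitary one. Three questions remain open.

\subsection*{Weakening and contraction}
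Theorem~\ref{thm:norm} covers cells that discard or duplicate inputs, such as those needed for affine
tensor products or for the strength of a monad. Theorem~\ref{thm:dec} does not, since our tree maps
assume linear cells.

\subsection*{Definitional uniqueness}
The left adjoints have no definitional $\eta$ law. With such a law every neutral term of type
$\FF_f(\bar A)$ would supply a new cut of its context, and our finiteness argument would no longer
apply.

\subsection*{Stable left adjoints}
Some particular left adjoints, among them the shape modality of cohesion, extend to operations on all
open types. \LR\ does not express this extra stability, and it would be useful to identify a class of
mode theories for which it can be added without losing normalization.

\end{document}
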